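\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\KK{\mathbb K}
\newcommand\Lat{\mathbb S}
\newcommand\CFL{\mathit{CFL}}
\newcommand\uCFL{\underline{\mathit{CFL}}}
\newcommand\HFLa{\widehat{\mathit{HFL}}}
\newcommand\Calg{C^{\mathrm{alg}}}
\newcommand\Cs{\widetilde C_{\mathbf s}}
\newcommand\HD{\mathcal H}
\newcommand\lk{\ell k}
\newcommand\SpinC{\mathrm{Spin}^c}
\newcommand\spinc{\mathfrak s}
\newcommand\mm{\mathfrak m}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bx{\overline{\mathbf x}}
\newcommand\by{\overline{\mathbf y}}
\newcommand\va{\mathbf a}
\newcommand\vA{\mathbf A}
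\newcommand\vg{\mathbf g}
\newcommand\vs{\mathbf s}
\newcommand\alphas{\boldsymbol\alpha}
\newcommand\betas{\boldsymbol\beta}
\newcommand\gammas{\boldsymbol\gamma}

\begin{document}
\title{Algebras with matchings and links in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o use bordered algebras to compute a quotient of the link Floer complex for links in $S^3$. We show that their bimodules compute the full complex, with no relation among the variables, for every link in every rational homology sphere. For a link in an arbitrary closed, oriented three-manifold, they compute link Floer homology with generic twisted coefficients. It follows that they determine the Thurston norm of every closed, oriented, irreducible three-manifold.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to carry the bordered computation of link Floer homology, due to Ozsv\'ath and Szab\'o~\cite{Bordered}, from the three-sphere to other closed three-manifolds, and to free it from the relation that it imposes on the ground ring. We need no new algebras or bimodules. Instead, we apply the existing ones to a different link.

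Let $N$ be an oriented $\ell$-component link in a closed, oriented three-manifold $Y$, and let $\F=\Z/2\Z$. For each $\SpinC$ structure $\spinc$ there is a link Floer complex $\CFL(Y,N,\spinc)$ over the ring
\[ R_N=\F[w_1,z_1,\dots,w_\ell,z_\ell]. \]
Setting all the variables to zero and taking homology gives $\HFLa$. When $N$ is an unknot, setting $z_1=1$ gives $CF^-(Y,\spinc)$. For $Y=S^3$, Ozsv\'ath and Szab\'o cut a projection of $N$ into crossings, maxima and minima, and form a tensor product of explicit bimodules. They prove that the resulting complex, which we denote $\Calg(N)$, is homotopy equivalent to $\CFL(S^3,N)/(w_1z_1)$. In particular it determines $\HFLa(S^3,N)$, and hence the Thurston polytope of $N$.

Our construction has two steps. The first removes the relation $w_1z_1=0$. By drawing small circles around some of its crossings, we enlarge any link $N\subset S^3$ to an alternating link $N^\circ$. After cancellation, the differential for $N^\circ$ is linear in the variables, so a quadratic relation loses none of it. Forgetting the circles then turns $\Calg(N^\circ)$ into a finitely generated model $X(N)$ for the full complex of $N$; see Definition~\ref{def:X}.

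The second step changes the three-manifold. Let $L\subset Y$ be a non-empty oriented link. Present $(Y,L)$ by an oriented link $K\cup L\subset S^3$, where $Y$ is obtained by surgery on $K=K_1\cup\dots\cup K_m$ with integer framings $n_1,\dots,n_m$. We always assume that $m\geq 1$ and that the multi-variable Alexander polynomial of $K\cup L$ is non-zero. (By the Torres formula~\cite{Torres}, this is arranged by blowing up an unknot that links every component once.) Let $\Lambda$ be the linking matrix of $K$, with diagonal entries $n_i$, and let $K^*\subset Y$ consist of the cores of the surgery tori. Set
\[ \Lat=\{\vs\in\Q^m \mid 2s_i+\lk(K_i,(K\cup L)\setminus K_i)\text{ is an odd integer for all } i\}. \]
In Section~\ref{sec:Compute} we fix an affine identification of $\Lat/\Lambda\Z^m$ with $\SpinC(Y)$, which we write $\vs\mapsto\spinc$.

For an odd integer $p\geq 3$, let $K^p$ be obtained by replacing each $K_i$ with its $(p,pn_i+1)$-cable, and let
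\[ X_p=X(K^p\cup L). \]
Write $A_1,\dots,A_m$ for the Alexander gradings belonging to the cables. For $\vs\in\Lat$, let $X_p(\vs)$ be obtained from $X_p$ by keeping only the generators with
\[ |A_i-ps_i|<p/2\qquad (i=1,\dots,m), \]
together with the arrows between them.

\begin{thm}\label{thm:Rational}
Suppose that $Y$ is a rational homology sphere, and fix $\vs\in\Lat$. For all sufficiently large odd $p$, $X_p(\vs)$ is a chain complex, and there are homotopy equivalences of relatively graded complexes
\begin{align*}
X_p(\vs)&\simeq \CFL(Y,K^*\cup L,\spinc)&&\text{over }R_{K\cup L},\\
X_p(\vs)/(z_1-1,\dots,z_m-1)&\simeq \CFL(Y,L,\spinc)&&\text{over }R_L.
\end{align*}
\end{thm}

The threshold for $p$ is computable; see Remark~\ref{rem:Threshold}. Taking $L$ to be an unknot in $Y$, we see that the bimodules of~\cite{Bordered} compute $HF^-$ of every rational homology sphere.

For general $Y$, identify $H_2(Y)$ with $\ker\Lambda\subset\Z^m$. Let $\KK$ be the field of fractions of $\F[H_2(Y)]$, viewed as a system of twisted coefficients, and let
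\[ \nu_p=\#\{\xi\in\ker\Lambda \mid |\xi_i|<p/2\text{ for all }i\}. \]
Let $\widehat X_p(\vs)$ be obtained from $X_p(\vs)$ by setting $z_1=\dots=z_m=1$ and all other variables to zero.

\begin{thm}\label{thm:General}
For any closed, oriented $Y$ and any $\vs\in\Lat$, each $\widehat X_p(\vs)$ is a chain complex, and
\[ \dim_{\KK}\HFLa(Y,L,\spinc;\KK)=\frac{\dim_\F H_*(\widehat X_p(\vs))}{2^m\,\nu_p}+O(1/p), \]
where the implied constant is computable.
\end{thm}

\begin{cor}\label{cor:Norm}
Suppose that $Y$ is irreducible and $L\subset Y$ is an unknot. The Thurston norm of a non-zero class $\xi\in\ker\Lambda$ is the maximum of $(\vs-\vs')\cdot\xi$, taken over those $\vs,\vs'\in\Lat$ for which the above ratio has a non-zero limit.
\end{cor}

Both theorems follow from a chain-level statement, Theorem~\ref{thm:Truncated}, which holds for every $Y$ and every odd $p\geq3$. It identifies a truncation of $X_p$ with a truncation of the totally twisted complex of $K^*\cup L$, over the full polynomial ring. It does not identify the action of $H_2(Y)$ on that complex. Thus, when $b_1(Y)>0$, we fall short of computing the untwisted groups. We also make no claim of speed, since the threshold for $p$ grows with the entries of $\Lambda^{-1}$.

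Bordered methods for the hat theory in other three-manifolds are developed in~\cite{LOT,Zarev}. The minus theory of a surgery is described by the link surgery formula~\cite{MO,ZemkeSurgery}, which is made combinatorial in~\cite{MOT}. That formula requires a hypercube of maps and higher homotopies in addition to a link complex, and these are not supplied by~\cite{Bordered}. Theorem~\ref{thm:Rational} uses only the homotopy type of one link complex. For knots in $S^3$, Ozsv\'ath and Szab\'o have introduced the pong algebra~\cite{Pong} as a route to the full complex through larger algebras.

Several of our ingredients are familiar. Blair~\cite{Blair} showed that every link is a sublink of an alternating one, and thinness is used to constrain differentials in~\cite[Section~12]{Links} and~\cite{Petkova}. Our Heegaard diagram for a cable is essentially that of Hedden~\cite{Hedden}, as adapted to links in~\cite{LinkTN}. The argument with small triangles is modeled on the large surgery theorem~\cite{Knots,Rasmussen}. For cabling formulas, which pass in the opposite direction from bordered or surgery data to the cable, see~\cite{HW,Zhang}.

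The plan of the paper is as follows. Section~\ref{sec:HFL} collects the facts about link Floer homology that we use. In Section~\ref{sec:Heegaard} we draw the cable and the surgery on one Heegaard surface, and compare their gradings. Section~\ref{sec:Algebra} contains the algebra of truncations. The complex $X(N)$ is constructed in Section~\ref{sec:Alternating}. In Section~\ref{sec:Holomorphic} we compare the differentials of the cable and the surgery, and in Section~\ref{sec:Compute} we deduce the results stated above.

\section{Link Floer homology}\label{sec:HFL}

We follow~\cite{Links}; see~\cite{ZemkeLinks} for links in arbitrary three-manifolds. Our Heegaard diagrams $(\Sigma,\alphas,\betas)$ carry two basepoints for each link component, which we denote by the same letters $w_i,z_i$ as the variables. Links are oriented so that
\[ \lk(\partial D,N_i)=n_{z_i}(D)-n_{w_i}(D) \]
for two-chains $D$ in $\Sigma\subset S^3$. A diagram is \emph{admissible} if every non-zero periodic domain with all $n_{w_i}=0$ has multiplicities of both signs.

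For an admissible diagram, $\CFL$ is freely generated over $R_N$ by the Heegaard states, and
\[ \partial\x=\sum_{\y}\ \sum_{\{\phi\in\pi_2(\x,\y)\mid\mu(\phi)=1\}}\#\widehat{\mathcal M}(\phi)\,\prod_i w_i^{n_{w_i}(\phi)}z_i^{n_{z_i}(\phi)}\cdot\y. \]
The splitting by $\SpinC$ structures is defined using the $w$ basepoints. When $b_1(Y)>0$ we allow power series in the $w_i$, and we write $\uCFL$ for the version with totally twisted coefficients in $\F[H_2(Y)]$. We use the relative gradings
\begin{align*}
A_i(\x)-A_i(\y)&=n_{z_i}(\phi)-n_{w_i}(\phi),\\
\delta(\x)-\delta(\y)&=\mu(\phi)-\textstyle\sum_i\bigl(n_{w_i}(\phi)+n_{z_i}(\phi)\bigr).
\end{align*}
Thus $\delta$ is the Maslov grading minus $\sum_i A_i$. The variable $w_i$ lowers $A_i$ by one, and $z_i$ raises it by one. Each variable lowers $\delta$ by one, as does $\partial$.

For links in $S^3$, the Alexander gradings are normalized so that the rank of $\HFLa$ is invariant under changing the signs of all the $A_i$. If $\ell>1$, the graded Euler characteristic is then
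\begin{equation}\label{eq:Euler}
\pm\prod_i(t_i^{1/2}-t_i^{-1/2})\cdot\Delta_N,
\end{equation}
where $\Delta_N$ is the symmetrized Alexander polynomial~\cite[Equation~(1)]{Links}. We use three further results.

\begin{thm}[{\cite[Theorem~8.3]{Bordered}}]\label{thm:OS}
For $N\subset S^3$, the finitely generated free complex $\Calg(N)$ over $R_N/(w_1z_1)$ is graded homotopy equivalent to $\CFL(S^3,N)/(w_1z_1)$.
\end{thm}

Here $\Calg(N)$ is formed from any projection of $N$ in the position required in~\cite{Bordered}; every link has such a projection.

\begin{thm}[{\cite[Theorem~1.3]{Links}, and \cite{AltKnots} for knots}]\label{thm:Thin}
If $N\subset S^3$ has a connected, alternating projection, then $\HFLa(S^3,N)$ lies in a single $\delta$-grading.
\end{thm}

\begin{prop}[{\cite[Propositions~6.5 and~7.1]{Links}}]\label{prop:Forget}
Let $N\cup J$ be a link with $N\neq\emptyset$, and let $w,z$ be the variables of one component of $N$. Setting $z_j=1$ in $\CFL(Y,N\cup J)$, for every component $J_j$ of $J$, gives a complex that is homotopy equivalent, over the remaining variables, to
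\[ \CFL(Y,N)\otimes_{R_N}\bigotimes_j\Bigl(R_N[w_j]\xrightarrow{\ w_j+wz\ }R_N[w_j]\Bigr). \]
In particular, it is homotopy equivalent to $\CFL(Y,N)$ over $R_N$. In $S^3$, the grading $A_i$ is shifted by $\frac12\lk(N_i,J)$.
\end{prop}

Erasing the basepoints $z_j$ leaves a diagram for $N$ with extra free basepoints, and the proposition is the formula for index zero/three stabilizations. That computation is local, so it holds in any $Y$, and for $\uCFL$ as well.

\section{Heegaard diagrams and cabled links}\label{sec:Heegaard}

\subsection{A diagram for the surgery}

Start from the tubular neighborhoods $\nu(K_i)$, together with a small ball centered on each component of $L$. Attach one-handles disjoint from $L$, so as to obtain a handlebody $U_\beta$ whose complement $U_\alpha$ is a handlebody meeting $L$ in a trivial tangle. Let $\Sigma=\partial U_\alpha$. Let $\betas^0$ consist of the belt circles of the one-handles, and let $\gammas^0$ consist of small Hamiltonian translates of them. The points of $L\cap\Sigma$ are the basepoints $w_j,z_j$ with $j>m$.

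On $\partial\nu(K_i)$, away from the feet of the handles, draw the framing curve $\lambda_i$, oriented parallel to $K_i$. Draw also two disjoint meridians $\mu_i,\mu_i'$, each meeting $\lambda_i$ once. Let $\zeta_i$ be a short arc of $\mu'_i$ that crosses $\lambda_i$. We call it the $i^{th}$ \emph{gate}, and we call its endpoints $w_i$ and $z_i$. For a one-chain $e$, let $g_i(e)$ be its intersection number with $\zeta_i$, with the sign for which $g_i(\partial D)=n_{z_i}(D)-n_{w_i}(D)$. We name the endpoints so that $g_i(\lambda_i)=1$, and write $\vg=(g_1,\dots,g_m)$.

Choose attaching circles $\alphas$ for $U_\alpha$ that cut $\Sigma$ into planar pieces, each containing exactly one gate or the shadow of exactly one arc of $L\cap U_\alpha$. Then
\[ \HD^*=(\Sigma,\alphas,\gammas),\qquad \gammas=\{\lambda_1,\dots,\lambda_m\}\cup\gammas^0, \]
represents $K^*\cup L\subset Y$. By winding $\alphas$ away from the gates and basepoints, we make $\HD^*$ admissible. This diagram is fixed from now on, and it does not depend on $p$.

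We note that
\begin{equation}\label{eq:NonZero}
\HFLa(Y,K^*\cup L)\neq0.
\end{equation}
Indeed, this group is the sutured Floer homology of the exterior of $K\cup L$, with two parallel essential sutures on each boundary torus. Since $\Delta_{K\cup L}\neq0$, the link is non-split, so this sutured manifold is taut. Taut balanced sutured manifolds have non-zero Floer homology~\cite[Theorem~1.4]{Juhasz}.

\subsection{The twisted complex}

For a cycle $e$ in $\Sigma$, let $[e]\in\Z^m$ be the vector of its linking numbers with the $K_i$. This identifies $H_1(\Sigma)/\langle\alphas,\gammas^0\rangle=H_1(S^3\setminus K)$ with $\Z^m$, and $[\lambda_i]$ is the $i^{th}$ column of $\Lambda$.

A \emph{connecting cycle} from one Heegaard state to another is a cycle in the union of the attaching circles with the same corners as the boundary of a domain between those states. For states $\bx,\by$ of $\HD^*$ and a connecting cycle $e$, set
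\begin{equation}\label{eq:h}
h(\bx)-h(\by)=[e]-\Lambda\vg(e).
\end{equation}
The right side is unchanged when an attaching circle is added to $e$. So this defines a $\Q^m$-valued function $h$ up to an additive constant, which will be fixed in Lemma~\ref{lem:Gradings}. There is a domain $\phi$ from $\bx$ to $\by$ with $\vg(\partial\phi)=\xi$ if and only if $h(\bx)-h(\by)+\Lambda\xi=0$.

\begin{defn}
Let $\Cs$ be the complex generated by the pairs $(\bx,\va)$, where $\bx$ is a state of $\HD^*$, $\va\in(\Z+\frac12)^m$, and $h(\bx)+\Lambda\va=\vs$. A disk $\phi\in\pi_2(\bx,\by)$ contributes its usual monomial to the coefficient of $(\by,\va-\vg(\partial\phi))$ in $\partial(\bx,\va)$. We give $(\bx,\va)$ the Alexander gradings $(A_1,\dots,A_m)=\va$.
\end{defn}

The group $\ker\Lambda$ acts by translating $\va$. For a periodic domain $P$, the vector $\vg(\partial P)$ is the class of $P$ in $H_2(Y)=\ker\Lambda$. Hence $\Cs$ is the totally twisted complex $\uCFL(Y,K^*\cup L)$ in one $\SpinC$ structure, with a choice of absolute lift of $A_1,\dots,A_m$.

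\subsection{A diagram for the cable}

Let $V_i$ be a thin annulus with core $\lambda_i$, and let $V_i'$ be a disjoint parallel annulus next to it. We take them so thin that $\alphas$ crosses both in parallel spanning arcs, and we shorten the gate so that $\zeta_i=\mu_i'\cap V_i$. Let $f_i$ and $f_i'$ be $p$-fold Dehn twists of the same handedness, supported in $V_i$ and $V_i'$ respectively. Choose the handedness so that $f_i'(\mu_i')$ has slope $p\lambda_i+\mu_i$. Set
\[ \beta_i=f_i^{-1}f_i'(\mu_i),\qquad \betas=\{\beta_1,\dots,\beta_m\}\cup\betas^0,\qquad \HD^p=(\Sigma,\alphas,\betas). \]

If we ignore the basepoints, $\beta_i$ is isotopic to $\mu_i$, so $\HD^p$ is a diagram for $S^3$. The curve $f_i'(\mu_i')$ is the union of the gate, which misses $\alphas$, and an arc that misses $\betas$. Therefore $\HD^p$ represents $K^p\cup L$. The classes $[\beta_1],\dots,[\beta_m]$ are independent, so these curves do not occur in the boundary of a periodic domain. Thus $\HD^p$ inherits admissibility from $\HD^*$.

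Pushing $K_i^p$ entirely into $U_\beta$ makes it homologous there to $pK_i$, and in doing so we cross $\Sigma$ along the gate. Hence, for a cycle $e$ in $\Sigma$ missing the basepoints,
\begin{equation}\label{eq:Linking}
\lk(e,K^p_i)=p\,\lk(e,K_i)+g_i(e).
\end{equation}
The curve $\lambda_i$ is isotopic to $K_i$ in the complement of $K^p\cup L$, and $\lk(K_i,K_i^p)=pn_i+1$. So the case $e=\lambda_i$ confirms that our choice $g_i(\lambda_i)=1$ orients $K_i^p$ parallel to $K_i$.

Inside $V_i$, the curve $\beta_i$ is a spiral which crosses the gate $p$ times in the same direction. These points cut $\beta_i$ into $p-1$ \emph{inner arcs}, which lie in $V_i$, and one \emph{outer arc}. Label the inner arcs consecutively by the half-integers $a$ with $|a|<p/2$, and label the outer arc by $p/2$. For a state $\x$ of $\HD^p$, let $a_i(\x)$ be the label of its coordinate on $\beta_i$. We choose the direction of the labeling so that
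\begin{equation}\label{eq:Labels}
g_i(e)\equiv a_i(\x)-a_i(\y)\pmod p
\end{equation}
for every connecting cycle $e$ from $\x$ to $\y$.

Call $\x$ \emph{inner} if none of its coordinates lies on an outer arc. Each inner arc meets each arc of $\alphas\cap V_i$ once. So, by sliding coordinates along $\alphas$, we identify the inner states with the pairs $(\bx,\va)$, where $\bx$ is a state of $\HD^*$ and $\va\in(\Z+\frac12)^m$ satisfies $|a_i|<p/2$.

\subsection{Gradings}

Write $\vA=(A_1,\dots,A_m)$.

\begin{lemma}\label{lem:Gradings}
The additive constant in $h$ can be chosen so that every inner state of $\HD^p$ satisfies
\begin{equation}\label{eq:Alexander}
\vA(\bx,\va)=p\,(h(\bx)+\Lambda\va)+\va .
\end{equation}
With this choice, $h(\bx)+\Lambda\va\in\Lat$. For $\vs\in\Lat$, the states of $\HD^p$ with $|A_i-ps_i|<p/2$ for all $i\le m$ are exactly the inner states with $h(\bx)+\Lambda\va=\vs$.
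\end{lemma}

\begin{proof}
The attaching circles bound disks that miss the link. So for any connecting cycle $e$ from $\x$ to $\y$, Equation~\eqref{eq:Linking} gives
\[ \vA(\x)-\vA(\y)=p[e]+\vg(e). \]
If $\x=(\bx,\va)$ and $\y=(\by,\va')$ are inner, choose $e$ to avoid the outer arcs. Then $\vg(e)=\va-\va'$, and $e$ projects to a connecting cycle from $\bx$ to $\by$ with the same values of $[\,\cdot\,]$ and $\vg$. Equation~\eqref{eq:h} now gives~\eqref{eq:Alexander} up to a constant, which we absorb into $h$.

By~\eqref{eq:Labels}, $A_i(\x)-a_i(\x)$ is independent of $\x$ modulo $p$. Thus there is a class $r_i\in\frac12\Z/p\Z$ such that $\x$ uses the outer arc of $\beta_i$ if and only if $A_i(\x)\equiv r_i$. We claim that $2r_i\equiv0\pmod p$.

Let $\chi=\sum_\x\pm\prod_kt_k^{A_k(\x)}$ be the Euler characteristic of $\HD^p$. For $k\le m$, let $T_k$ be the monomial given by the class of $K_k$ in $H_1(S^3\setminus(K^p\cup L))$. The exponent of $t_i$ in $T_k$ is $pn_i+1$ if $k=i$, and a multiple of $p$ otherwise. Moving a coordinate by one turn, from an inner arc of $\beta_i$ to the next inner arc, preserves the sign of a state and multiplies its monomial by $T_i$. So, after cancellation, every exponent of $t_i$ in $(1-T_i)\chi$ is congruent to $r_i$ or $r_i+1$ modulo $p$.

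On the other hand, Equation~\eqref{eq:Euler} and the cabling formula for the Alexander polynomial (see~\cite[Section~1.3]{Turaev}) give
\[ \chi=\pm\prod_k(t_k^{1/2}-t_k^{-1/2})\cdot\Delta_{K\cup L}(t_1^p,\dots,t_m^p,t_{m+1},\dots)\cdot\prod_{k=1}^m\frac{T_k^{p/2}-T_k^{-p/2}}{T_k^{1/2}-T_k^{-1/2}}. \]
Hence $(1-T_i)\chi=(t_i-1)Q$, where $Q\neq0$ and all exponents of $t_i$ in $Q$ lie in $\frac p2\Z$. Comparing the two descriptions, we get $\{2r_i,2r_i+2\}=\{0,2\}$ in $\Z/p\Z$. Adding the elements of each set, and using that $p$ is odd, proves the claim.

Finally, $2A_i$ has the parity of $\kappa_i=\lk(K_i,(K\cup L)\setminus K_i)$, because $p$ is odd. So the outer arc of $\beta_i$ is used exactly when $A_i\in p(\Z+\kappa_i/2)$. These are the values $ps_i\pm p/2$ with $\vs\in\Lat$, and the remaining assertions follow.
\end{proof}

The constant chosen here might appear to depend on $p$. We show in Lemma~\ref{lem:Center} that it does not.

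\section{Algebra}\label{sec:Algebra}

\subsection{Reduced complexes}

Let $R$ be $R_N$ or $R_N/(w_1z_1)$, and let $\mm$ be the ideal generated by the variables. Complexes and maps in this section are homogeneous for $\delta$ and the $A_i$. A complex $C$ is \emph{reduced} if $\partial C\subset\mm C$. A finitely generated free complex can be made reduced by repeatedly cancelling arrows with coefficient $1$, as in~\cite[Lemma~4.2]{Bordered}. The generators that remain form a basis for $H_*(C/\mm C)$.

\begin{lemma}\label{lem:Reduced}
A homotopy equivalence between finitely generated reduced complexes, not necessarily free, is an isomorphism.
\end{lemma}

\begin{proof}
The map and its homotopy inverse are isomorphisms modulo $\mm$. By Nakayama's lemma both are surjective. The complexes are finite-dimensional in each $\delta$-grading, so both maps are bijective.
\end{proof}

\subsection{Truncation}

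Now let $R=R_{K\cup L}$, and fix a cube
\[ B=\{\vA\mid |A_i-b_i|<p/2\text{ for }i=1,\dots,m\}. \]
Define $\tau_BC$ to be the quotient of $C$ by the submodule generated by all homogeneous elements with $\vA\notin B$. Since $\partial$ and all homotopies preserve $\vA$, this is a chain complex whose homotopy type depends only on that of $C$.

If $C$ is free, then $\tau_BC$ is a direct sum of modules $R/I_x$, one for each generator $x$ with $\vA(x)\in B$. The ideal $I_x$ is generated by those powers of $w_i$ and of $z_i$, for $i\le m$, which carry $\vA(x)$ out of $B$. We write $C_B$ for the free module on the same generators, equipped with the corresponding submatrix $\partial_B$ of $\partial$.

\begin{lemma}\label{lem:Extract}
Let $C$ and $C'$ be finitely generated, free, reduced complexes with $\tau_BC\simeq\tau_BC'$. Suppose that the generators of $C'$ satisfy $|A_i-b_i|\le\rho$ for $i\leq m$, and that their $\delta$-gradings lie in an interval of integer length $d$. If $p>2(\rho+d+1)$, then $C_B$ is a chain complex isomorphic to $C'$.
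\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Reduced}, $\tau_BC\cong\tau_BC'$. In particular, the generators of $C_B$ have the same gradings as those of $C'$, and the hypothesis on $p$ gives $I_x\subset\mm^{d+2}$ for each of them. Lift the isomorphism to a homogeneous matrix $G\colon C_B\to C'$, which is invertible because it is so modulo $\mm$. Then $G\partial_B\equiv\partial'G$ modulo $\mm^{d+2}$. By the $\delta$-grading, the entries on both sides have degree at most $d+1$. So the two sides are equal.
\end{proof}

\subsection{Ranks over a group ring}

The following is a special case of a standard approximation for amenable groups; compare~\cite{Elek}. Let $\Gamma\subset\Z^m$ be a subgroup of rank $k\geq1$, and let $\Gamma_p=\Gamma\cap(-p/2,p/2)^m$. Then $|\Gamma_p|$ grows like $p^k$, and any fixed translate of $\Gamma_p$ differs from it in $O(p^{k-1})$ elements. For a square matrix $D$ over $\F[\Gamma]$, let $D_p$ be the matrix over $\F$ obtained by keeping the rows and columns whose group elements lie in $\Gamma_p$.

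\begin{lemma}\label{lem:Rank}
If $D$ has rank $r$ over the field of fractions of $\F[\Gamma]$, then $D_p$ has rank $r|\Gamma_p|+O(p^{k-1})$. The implied constant is computable from $\Gamma$ and $D$.
\end{lemma}

\begin{proof}
For any two matrices $G$ and $H$, the difference $(GH)_p-G_pH_p$ has $O(p^{k-1})$ non-zero columns. Multiplication by a non-zero $f\in\F[\Gamma]$ is injective, so $f_p$ has corank $O(p^{k-1})$. Using the adjugate, the same holds for $G_p$ whenever $\det G\neq0$. By Gaussian elimination and clearing denominators, there are $G$ and $H$ with non-zero determinants such that $GDH$ is diagonal with exactly $r$ non-zero entries. The lemma follows.
\end{proof}

\section{Complexes for an alternating link}\label{sec:Alternating}

To \emph{encircle} a crossing in a projection is to add a small round circle about it, which passes over the overstrand twice and under the understrand twice. This circle has linking number zero with every component.

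\begin{lemma}\label{lem:Encircle}
Given a connected projection of $N$ with $n$ crossings, we can encircle at most $n/2$ of them to obtain a connected, alternating projection of a link $N^\circ=N\cup J$, with at most $3n$ crossings.
\end{lemma}

\begin{proof}
The projection becomes alternating after changing some set of crossings, and also after changing the complementary set. Encircle the crossings in the smaller set, instead of changing them. Along a former overstrand we now read under, over, under; along a former understrand we read over, under, over. So each of these strands alternates, and it begins and ends as it would if the crossing had been changed. Each circle alternates as well.
\end{proof}

\begin{prop}\label{prop:Linear}
Let $N^\circ$ be a link with a connected, alternating projection, and let $E$ be a reduced model for $\Calg(N^\circ)$. Then the differential of $E$ is a matrix of linear forms. The same matrix, read over $R_{N^\circ}$, defines a complex homotopy equivalent to $\CFL(S^3,N^\circ)$.
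\end{prop}

\begin{proof}
Let $C$ be a reduced model for $\CFL(S^3,N^\circ)$. By Theorem~\ref{thm:Thin}, its generators all have the same $\delta$-grading, so its differential is a matrix of linear forms. By Theorem~\ref{thm:OS} and Lemma~\ref{lem:Reduced}, there is an isomorphism $G\colon E\to C/(w_1z_1)$. The $\delta$-grading forces $G$ to have entries in $\F$. Thus $G\partial_E=\partial_CG$ is an equation between matrices of linear forms. The ideal $(w_1z_1)$ contains no non-zero linear form, so the equation holds over $R_{N^\circ}$.
\end{proof}

\begin{defn}\label{def:X}
For a link $N\subset S^3$, form $N^\circ=N\cup J$ as in Lemma~\ref{lem:Encircle}. Reduce $\Calg(N^\circ)$, and read its differential over $R_{N^\circ}$. Set $z_j=1$ for each circle $J_j$, regard the result as a free complex over $R_N$, and reduce once more. The resulting complex is denoted $X(N)$.
\end{defn}

Propositions~\ref{prop:Linear} and~\ref{prop:Forget} give a homotopy equivalence over $R_N$
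\begin{equation}\label{eq:Full}
X(N)\simeq\CFL(S^3,N),
\end{equation}
which preserves the absolute Alexander gradings because $\lk(N_i,J)=0$.

Although the last step starts from a complex of infinite rank, it is a finite computation. In the $\delta$-grading for $N$, the variable $w_j$ of each circle has degree $-2$, so there are finitely many generators above any given grading. By Proposition~\ref{prop:Forget}, $\HFLa(S^3,N)$ is a summand of the homology obtained by setting all the remaining variables to zero. This gives a lower bound $\delta_0$ for the gradings of the surviving generators. Arrows with coefficients in $\mm$ never lead to a generator of lower grading, so generators below $\delta_0-1$ play no part.

\section{Holomorphic computations}\label{sec:Holomorphic}

Fix $p$ and $\vs\in\Lat$. For complexes of $K^p\cup L$, let $\tau$ denote truncation to the cube $|A_i-ps_i|<p/2$. For $\Cs$, let it denote truncation to the cube $|A_i|<p/2$. By Lemma~\ref{lem:Gradings}, $\tau\CFL(\HD^p)$ and $\tau\Cs$ have the same generators. We now compare their differentials.

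\begin{prop}\label{prop:Cable}
There is an isomorphism $\tau\CFL(\HD^p)\cong\tau\Cs$ of complexes over $R_{K\cup L}$, which lowers $\vA$ by $p\vs$ and preserves the other relative gradings.
\end{prop}

The isomorphism counts holomorphic triangles in $(\Sigma,\alphas,\betas,\gammas)$.

\subsection{The triple diagram}

The curve $\beta_i$ meets $\lambda_i$ in a single point $\theta_i$, which we place on an inner arc, with label $a_i^0$. Each $\beta^0_k$ meets $\gamma^0_k$ twice, and cobounds with it a domain $D_k$ consisting of two thin bigons with opposite signs. Let $\Theta$ be the state of $(\Sigma,\betas,\gammas)$ of highest grading.

All states of $(\Sigma,\betas,\gammas)$ are connected by thin bigons, so they have the same Alexander gradings. A term of $\partial\Theta$ with a non-constant coefficient would therefore have degree at least two, and so would involve a state of higher $\delta$-grading than $\Theta$. The only regions without basepoints are the thin bigons, whose contributions cancel in pairs. Hence $\Theta$ is a cycle.

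For a domain $\psi$ in the triple diagram, write $\vg(\partial\psi)=\vg^\beta(\psi)+\vg^\gamma(\psi)$, according to the $\beta$- and $\gamma$-parts of its boundary. Let $W$ be the union of the annuli $V_i$ and of thin annuli around the pairs $\beta^0_k\cup\gamma^0_k$.

\begin{lemma}\label{lem:Periodic}
Let $P$ be a triply periodic domain with $\vg^\beta(P)=0$. Then $P=P_0+\sum c_kD_k$, where $P_0$ is a periodic domain for $\HD^*$. Moreover:
\begin{enumerate}
\item If all $n_{w_i}(P)=0$ and $P\geq0$ outside $W$, then $P_0=0$.
\item If $\vg^\gamma(P)=0$, then $P_0$ is a linear combination of components of $\Sigma\setminus\alphas$ and of $\Sigma\setminus\gammas^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g_i(\beta_i)=\pm p$, the curves $\beta_1,\dots,\beta_m$ do not occur in $\partial P$. Subtracting multiples of the $D_k$ removes the curves $\betas^0$, and leaves $P_0$. Every region of $\HD^*$ contains points outside $W$, so~(1) follows from admissibility. In case~(2) the $\lambda_i$ do not occur in $\partial P_0$ either. Then $P_0$ is a periodic domain in a diagram for $S^3$, and such domains have the stated form.
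\end{proof}

\subsection{Small triangles}

Let $\x=(\bx,\va)$ be an inner state. In the universal cover of $V_i$, the lifts of $\beta_i$ and $\lambda_i$ through a lift of $\theta_i$, together with the spanning arc through the coordinate of $\x$, bound an embedded triangle. Projecting these triangles to $\Sigma$, and adding the usual small triangles between $\betas^0$ and $\gammas^0$, gives a class
\[ \psi_\x\in\pi_2(\x,\Theta,\bx). \]
It is a union of immersed triangles lying in disjoint annuli. So it has Maslov index zero and, by the Riemann mapping theorem, $\#\mathcal M(\psi_\x)=1$; compare~\cite[Section~4]{Knots}. The basepoints lie on the boundary of $V_i$, outside the spiral, so $\psi_\x$ misses all of them. Also
\begin{equation}\label{eq:Small}
\vg^\beta(\psi_\x)=\va-\va^0=-\vg^\gamma(\psi_\x).
\end{equation}

We have taken the triangles in the $V_i$ to be positively oriented for the order $(\alphas,\betas,\gammas)$. All the annuli carry the same picture, and a rotation by $\pi$ about $\theta_i$ exchanges the two halves of the spiral. So the only alternative, depending on orientation conventions, is that all of them are positive for the order $(\alphas,\gammas,\betas)$. In that case the argument below applies with the map running in the opposite direction.

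\begin{proof}[Proof of Proposition~\ref{prop:Cable}]
Call a class $\psi\in\pi_2(\x,\Theta,\by)$ \emph{allowed} if
\begin{equation}\label{eq:Allowed}
\vA(\x)-\vg^\beta(\psi)=p\vs+\va^0
\end{equation}
and its \emph{output} $(\by,\va^0-\vg^\gamma(\psi))$ is a generator of $\Cs$. Define $F\colon\CFL(\HD^p)\to\Cs$ by
\[ F(\x)=\sum_{\substack{\psi\text{ allowed}\\ \mu(\psi)=0}}\#\mathcal M(\psi)\prod_iw_i^{n_{w_i}(\psi)}z_i^{n_{z_i}(\psi)}\cdot(\by,\va^0-\vg^\gamma(\psi)). \]

Two allowed classes with the same corners differ by a domain as in Lemma~\ref{lem:Periodic}. By part~(1) of that lemma, no non-zero domain of this kind with all $n_{w_i}=0$ is non-negative. As in~\cite[Lemma~4.13]{HolDisk}, there are then finitely many non-negative allowed classes with given corners and given $n_{w_i}$. So $F$ is defined.

The left side of~\eqref{eq:Allowed} is unchanged when a disk is attached to $\psi$ at any of its three corners. Attaching a disk at $\by$ changes the output exactly as the differential of $\Cs$ prescribes. Since $\Theta$ is a cycle, the usual count of the ends of one-dimensional moduli spaces shows that $F$ is a chain map.

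By~\eqref{eq:Allowed}, $F$ lowers $\vA$ by $p\vs$. For the other gradings, take two allowed classes, and attach disks to one of them so that their inputs and outputs agree. Their difference then satisfies $\vg^\beta=\vg^\gamma=0$. By Lemma~\ref{lem:Periodic}(2), it is a combination of the $D_k$, which have index zero and contain no basepoints, and of domains of index two that contain exactly one pair $w_i,z_i$. So $F$ preserves all the relative gradings. In particular, its matrix entries are polynomials.

It remains to see that $\tau F$ is an isomorphism. Its source and target are the same finitely generated graded module, so by Nakayama's lemma it suffices to prove this modulo $\mm$. Let $\x=(\bx,\va)$ be a generator in the cube. By~\eqref{eq:Alexander} and~\eqref{eq:Small}, the class $\psi_\x$ is allowed, and its output is $(\bx,\va)$. Thus the small triangles contribute the identity matrix. We show that the remaining contribution is nilpotent.

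If it is not, there are generators $\x_1,\dots,\x_r,\x_{r+1}=\x_1$ in the cube, and non-negative allowed classes $\psi_j\in\pi_2(\x_j,\Theta,\bx_{j+1})$, which miss all the basepoints and satisfy $\psi_j\neq\psi_{\x_j}$. The domain
\[ P=\sum_j\psi_j-\sum_j\psi_{\x_j} \]
is triply periodic, and $\vg^\beta(P)=0$ by~\eqref{eq:Allowed}. It misses the basepoints and is non-negative outside $W$. By Lemma~\ref{lem:Periodic}(1) it vanishes outside $W$, and hence so does each $\psi_j$.

Each annulus of $W$ contains exactly one coordinate of $\x_j$ and one of $\bx_{j+1}$. The $\alpha$-part of $\partial\psi_j$ joins them inside that annulus, so they lie on the same spanning arc. This means that $\bx_{j+1}=\bx_j$. Applying Lemma~\ref{lem:Periodic}(1) again, we get $\psi_j=\psi_{\x_j}+\sum c_kD_k$. A small triangle covers only part of one bigon of $D_k$, so $\psi_j\geq0$ forces every $c_k=0$. This contradicts $\psi_j\neq\psi_{\x_j}$.
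\end{proof}

\section{Computing link Floer homology}\label{sec:Compute}

\begin{lemma}\label{lem:Center}
The function $h$ of Lemma~\ref{lem:Gradings} is independent of $p$.
\end{lemma}

\begin{proof}
By~\eqref{eq:h}, $h$ defines a grading on $H=\HFLa(Y,K^*\cup L)$, which is non-zero by~\eqref{eq:NonZero}. Set all variables to zero in Proposition~\ref{prop:Cable}, and sum over $\vs\in\Lat$. We find that the part of $\HFLa(S^3,K^p\cup L)$ lying in the union of the cubes is a sum of copies of $H$, one for each $\va\in(\Z+\frac12)^m$ with $|a_i|<p/2$. These copies are graded by $\vA=ph+(I+p\Lambda)\va$.

The union of the cubes is invariant under $\vA\mapsto-\vA$. By the symmetry of $\HFLa$, the average of $\vA$ over a homogeneous basis for this part is zero. The average of $\va$ is zero as well. So the average of $h$ over a homogeneous basis for $H$ is zero, and this condition determines the additive constant.
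\end{proof}

Thus $\Cs$ does not depend on $p$. Define $\vs\mapsto\spinc$ to be the affine map $\Lat\to\SpinC(Y)$ that sends $h(\bx)+\Lambda\va$ to the $\SpinC$ structure of $\bx$. By~\eqref{eq:h}, and since $H_1(Y)=\Z^m/\Lambda\Z^m$, it induces the identification promised in the introduction. With this notation, $\Cs=\uCFL(Y,K^*\cup L,\spinc)$.

\begin{thm}\label{thm:Truncated}
Let $Y$ be any closed, oriented three-manifold, presented as above, and let $\vs\in\Lat$. The gradings $A_1,\dots,A_m$ on $\uCFL(Y,K^*\cup L,\spinc)$ have absolute lifts such that, for every odd $p\geq3$, there is a homotopy equivalence over $R_{K\cup L}$
\[ \tau_{\{|A_i-ps_i|<p/2\}}\,X_p\ \simeq\ \tau_{\{|A_i|<p/2\}}\,\uCFL(Y,K^*\cup L,\spinc). \]
It lowers $\vA$ by $p\vs$ and preserves the other relative gradings.
\end{thm}

\begin{proof}
Combine Equation~\eqref{eq:Full} for $N=K^p\cup L$, Proposition~\ref{prop:Cable}, and Lemma~\ref{lem:Center}.
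\end{proof}

\subsection{Rational homology spheres}

\begin{proof}[Proof of Theorem~\ref{thm:Rational}]
Since $H_2(Y)=0$, the complex $\Cs$ is the finitely generated complex $\CFL(Y,K^*\cup L,\spinc)$. Let $C'$ be a reduced model for it. Let $\rho$ be the largest value of $|A_1|,\dots,|A_m|$ on the generators of $C'$, and let $d$ be the largest difference between their $\delta$-gradings. These numbers do not depend on $p$. If
\begin{equation}\label{eq:Threshold}
p>2(\rho+d+1),
\end{equation}
then Theorem~\ref{thm:Truncated} and Lemma~\ref{lem:Extract} show that $X_p(\vs)$ is a chain complex isomorphic to $C'$. This is the first equivalence. The second follows by applying Proposition~\ref{prop:Forget} with $J=K^*$.
\end{proof}

\begin{rem}\label{rem:Threshold}
The bimodules also supply a value of $p$ satisfying~\eqref{eq:Threshold}. By the proof of Lemma~\ref{lem:Center}, the values of $h$ on $\HFLa(Y,K^*\cup L)$ can be read from the Alexander gradings of $X_3$. The largest value $\rho'$ of $\|\Lambda^{-1}(\vs-h)\|_\infty$ is an upper bound for $\rho$. For any odd $p\geq 3$ with $p>2\rho'$, the generators of $X_p(\vs)$ have the same relative gradings as those of $C'$, so they determine $d$.
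\end{rem}

\subsection{Positive first Betti number}

We prove a statement slightly more general than Theorem~\ref{thm:General}. Fix $n\geq1$. Let $M$ be an $R_L$-module which is finite-dimensional over $\F$, and is annihilated by $w_j^n$ for all $j>m$. Let $X_p(\vs;M)$ be the summand of the complex
\[ \bigl(\tau X_p/(w_1^n,\dots,w_m^n)\bigr)\otimes_{R_L}M \]
on which $A_i=ps_i+p/2-n$ for $i=1,\dots,m$.

\begin{prop}\label{prop:Generic}
With a computable implied constant,
\[ \dim_\KK H_*\bigl(\uCFL(Y,L,\spinc)\otimes_{R_L}M\otimes_{\F[H_2(Y)]}\KK\bigr)=\frac{\dim_\F H_*(X_p(\vs;M))}{2^m\,\nu_p}+O(1/p). \]
\end{prop}

\begin{proof}
Let $\Gamma=\ker\Lambda$, and let $k$ be its rank. Let $E$ be obtained from $\Cs\otimes_{R_L}M$ by setting $z_i=1$ and $w_i^n=0$ for $i\leq m$. By admissibility, $E$ is a finitely generated free complex over $\F[\Gamma]$.

Let $w,z$ be the variables of a component of $L$. Over $R_L$, the cone of $w_i+wz$ on $R_L[w_i]/(w_i^n)$ is homotopy equivalent to the cone of $(wz)^n$ on $R_L$, and $(wz)^n$ annihilates $M$. So Proposition~\ref{prop:Forget} shows that $E$ is homotopy equivalent to $2^m$ copies of $\uCFL(Y,L,\spinc)\otimes_{R_L} M$.

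Over $\F$, the complex $E$ has a basis of elements $w_1^{c_1}\cdots w_m^{c_m}(\bx,\va)\otimes v$, where $0\le c_i<n$ and $v$ runs through a basis of $M$. The differential does not increase any of the numbers $a_i-c_i$. Let $E_p$ be the subquotient complex on which
\begin{equation}\label{eq:Window}
-p/2<a_i-c_i\le p/2-n\qquad(i=1,\dots,m).
\end{equation}
Multiply each of these basis elements by $\prod_i z_i^{p/2-n-a_i+c_i}$. By the description of the ideals $I_x$ in Section~\ref{sec:Algebra}, this identifies $E_p$ with the summand of $(\tau\Cs/(w_1^n,\dots,w_m^n))\otimes M$ on which $A_1=\dots=A_m=p/2-n$. Hence $E_p\simeq X_p(\vs;M)$, by Theorem~\ref{thm:Truncated}.

If $k=0$, then $E_p=E$ for large $p$, and we are done. Otherwise, in each $\Gamma$-orbit of basis elements, Condition~\eqref{eq:Window} selects a set that differs from $\Gamma_p$ in $O(p^{k-1})$ elements. The dimension of the homology of a complex is its dimension minus twice the rank of its differential. So Lemma~\ref{lem:Rank} gives
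\[ \dim_\F H_*(E_p)=\nu_p\cdot\dim_\KK H_*(E\otimes\KK)+O(p^{k-1}), \]
which is the stated formula.

Finally, only finitely many domains of $\HD^*$ can contribute to the differential of $E$, and they can be listed. This leaves finitely many possibilities for its matrix, and we take the largest of the corresponding constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Take $n=1$ and $M=\F$, with all variables acting as zero. Each generator of $X_p(\vs)$ has a unique multiple by a monomial in $z_1,\dots,z_m$ lying in the grading $A_i=ps_i+p/2-1$. This identifies $\widehat X_p(\vs)$ with the complex $X_p(\vs;\F)$, and Proposition~\ref{prop:Generic} applies.
\end{proof}

Other choices of $M$ give other versions. For example, let $L$ be an unknot and $M=\F[U]/(U^n)$, with $w$ acting as $U$ and $z$ as $1$. As $n$ varies, the resulting dimensions determine the completed module $HF^-(Y,\spinc;\KK)$ over $\KK[[U]]$.

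\begin{proof}[Proof of Corollary~\ref{cor:Norm}]
By Theorem~\ref{thm:General}, the limit of the ratio is $\dim_\KK\widehat{HF}(Y,\spinc;\KK)$. Let $x$ denote the Thurston norm. The adjunction inequality~\cite[Theorem~7.1]{HolDiskTwo}, which holds with twisted coefficients, shows that this group vanishes unless $|\langle c_1(\spinc),\xi\rangle|\le x(\xi)$.

Conversely, Ni~\cite[Theorem~3.6]{Ni} proves that for irreducible $Y$, the group $\widehat{HF}$ with real Novikov coefficients twisted by $\omega$ is non-zero in some $\SpinC$ structure with $\langle c_1(\spinc),\xi\rangle=x(\xi)$, for all $\omega$ in a non-empty open subset of $H^2(Y;\mathbb R)$. Choosing $\omega$ injective on $H_2(Y)$ gives non-vanishing over the field of fractions of $\Z[H_2(Y)]$. The rank of the differential cannot increase upon reduction modulo two, so the same holds over $\KK$.

Applying this to $\xi$ and to $-\xi$, we see that the extreme values of $\langle c_1(\spinc),\xi\rangle$ on the support of $\widehat{HF}(Y;\KK)$ are $\pm x(\xi)$. Since $\langle c_1(\spinc)-c_1(\spinc'),\xi\rangle=\pm2(\vs-\vs')\cdot\xi$, the corollary follows.
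\end{proof}

\end{document}
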